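\documentclass{amsart}

\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title[A geometric proof of the Leung--Li reduction]{A short geometric proof of the Leung--Li reduction for quantum cohomology of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Gromov--Witten invariants. Flag varieties. Quantum to classical principle.}

\begin{abstract}
We give a short proof of the vanishing criterion and the identities of Leung and Li for three-pointed genus zero Gromov--Witten invariants of $G/B$. Both follow from one count of sections of a rank two vector bundle on the projective line.
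\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected complex simple Lie group with Borel subgroup $B$, Weyl group $W$ and simple roots $\Delta$. The cohomology of the flag variety $G/B$ has a basis of Schubert classes $\sigma^u$, $u\in W$, and $H_2(G/B,\mathbb{Z})$ is the coroot lattice $Q^\vee$. In the small quantum cohomology ring $QH^*(G/B)$ one has
$$\sigma^u\star\sigma^v=\sum_{w\in W,\ \lambda\in Q^\vee}N_{u,v}^{w,\lambda}\,q_\lambda\sigma^w,$$
where the Gromov--Witten invariant $N_{u,v}^{w,\lambda}$ counts rational curves of degree $\lambda$ meeting three Schubert varieties in general position.

Leung and Li found that these numbers obey simple rules under right multiplication by a simple reflection $s_\alpha$. Write $\ell$ for the length function on $W$. For $\alpha\in\Delta$, put $\sgn_\alpha(w)=1$ if $\ell(ws_\alpha)<\ell(w)$, and $\sgn_\alpha(w)=0$ otherwise. The purpose of this note is to give a direct proof of their main theorem.

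\begin{thm}[Theorem 1.1 of \cite{LL}]\label{mainthm}
Let $u,v,w\in W$, $\lambda\in Q^\vee$ and $\alpha\in\Delta$.
\begin{enumerate}
\item If $\sgn_\alpha(w)+\langle\alpha,\lambda\rangle>\sgn_\alpha(u)+\sgn_\alpha(v)$, then $N_{u,v}^{w,\lambda}=0$.
\item If $\sgn_\alpha(w)+\langle\alpha,\lambda\rangle=\sgn_\alpha(u)+\sgn_\alpha(v)=2$, then
$$N_{u,v}^{w,\lambda}=N_{us_\alpha,vs_\alpha}^{w,\lambda-\alpha^\vee}=
\begin{cases}
N_{u,vs_\alpha}^{ws_\alpha,\lambda-\alpha^\vee}&\text{if }\sgn_\alpha(w)=0,\\[3pt]
N_{u,vs_\alpha}^{ws_\alpha,\lambda}&\text{if }\sgn_\alpha(w)=1.
\end{cases}$$
\end{enumerate}
\end{thm}

The proof in \cite{LL} rests on a $\mathbb{Z}^2$-filtration of $QH^*(G/B)$ and on the structure of its associated graded algebra. These were established in \cite{LLfun} by means of the quantum Chevalley formula and the Peterson--Woodward comparison formula \cite{Wo}. Huang and Li \cite{HL} followed the same route to extend the theorem to equivariant quantum cohomology, which we do not treat here. Leung and Li asked for a geometric proof. Li and Mihalcea \cite{LM} gave one for $\lambda=\alpha^\vee$. In degree zero, the corresponding statements are the vanishing and descent-cycling lemmas of Knutson \cite{Kn}. More recently, Gao, Gao and Gao \cite{GGG} derived a quantum analogue of descent-cycling from the geometry of curves of minimal degree. We are not aware of an earlier geometric proof of the whole theorem.

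Theorem \ref{mainthm} is a source of ``quantum to classical'' results. The basic one concerns type $A$, and we include a brief derivation of it.

\begin{thm}[Theorem 1.2 of \cite{LL}]\label{application}
Let $G=SL(n+1,\mathbb{C})$, and let $u\in W=S_{n+1}$ have at most one descent. Then each invariant $N_{u,v}^{w,\lambda}$ equals a classical intersection number $N_{u,v'}^{w',0}$, for suitable $v',w'\in W$.
\end{thm}

Our proof of Theorem \ref{mainthm} projects the curves being counted along the $\PP^1$-bundle $G/B\to G/P_\alpha$. We show that the curves lying over a given curve in $G/P_\alpha$ form a projective space, of dimension at least
$$\sgn_\alpha(w)+\langle\alpha,\lambda\rangle-\sgn_\alpha(u)-\sgn_\alpha(v).$$
But only finitely many curves are being counted. So there are none if this number is positive, which gives (1), and the projection is a bijection if it is zero, which gives (2). The only input from Gromov--Witten theory is that the invariants count curves. We use neither the filtration, the comparison formula, the Chevalley formula, the associativity of $\star$, nor the irreducibility of spaces of maps.

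The ingredients have the following origins. The closest model is Knutson's argument in degree zero \cite[\S4]{Kn}, which forgets one subspace of a flag and then reconstructs it. Viewing the lifts of a curve as subbundles is the idea behind \cite{Wo}. For the parabolic $P_\alpha$, that paper treats the degrees with $\langle\alpha,\lambda\rangle\in\{0,-1\}$, using canonical reductions of bundles and the irreducibility of spaces of maps. Allowing sections to have zeros, and then excluding the zeros by a dimension count, is familiar from Bertram's work with Quot schemes \cite{Be}. Proofs of ``quantum to classical'' statements by a bijection between solution sets appear in \cite{BKT}.

\section{Proofs of theorems}

Section \ref{notations} collects standard facts about $G/B$. Theorem \ref{mainthm} is proved in section \ref{proofmain}, and Theorem \ref{application} in section \ref{applications}.

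\subsection{Notations}\label{notations}

Let $X=G/B$, let $B^-$ be the opposite Borel subgroup, and let $2\rho$ be the sum of the positive roots, so that $\langle2\rho,\alpha^\vee\rangle=2$ for $\alpha\in\Delta$. The Schubert cell $\Omega_u=B^-uB/B$ has codimension $\ell(u)$, and $\sigma^u$ is the class of its closure. The class dual to $\sigma^w$ is $\sigma^{w_0w}$, where $w_0\in W$ is the longest element. Since $\ell(w_0w)=\dim X-\ell(w)$, we have
\begin{equation}\label{dual}
\sgn_\alpha(w_0w)=1-\sgn_\alpha(w).
\end{equation}
A weight $\eta$ defines a line bundle $L_\eta=G\times^B\mathbb{C}_\eta$. Under the identification $H_2(X,\mathbb{Z})=Q^\vee$, its degree on the class $\lambda$ is $-\langle\eta,\lambda\rangle$.

For $\alpha\in\Delta$, let $P_\alpha=B\cup Bs_\alpha B$, and let $\pi:X\to Y=G/P_\alpha$ be the projection. The kernel of $\pi_*$ on $H_2(X,\mathbb{Z})$ is $\mathbb{Z}\alpha^\vee$. By the Bruhat decomposition,
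\begin{equation}\label{cells}
\pi^{-1}(\pi(\Omega_u))=\Omega_u\sqcup\Omega_{us_\alpha},\quad\text{and $\pi$ is injective on $\Omega_u$ if $\sgn_\alpha(u)=1$.}
\end{equation}
Let $\chi$ be the fundamental weight with $\langle\chi,\alpha^\vee\rangle=1$. In the irreducible $G$-module of highest weight $\chi$, the weight spaces of $\chi$ and $\chi-\alpha$ span a two-dimensional $P_\alpha$-module $U$, and $P_\alpha/B$ is the variety of lines in $U$. Hence $X$ is the bundle of lines in the rank two vector bundle $\mathcal{U}=G\times^{P_\alpha}U$ on $Y$. The tautological line subbundle is $L_\chi\subset\pi^*\mathcal{U}$, and $\pi^*\det\mathcal{U}=L_{2\chi-\alpha}$.

\subsection{Proof of Theorem \ref{mainthm}}\label{proofmain}

We recall the enumerative meaning of the invariants, describe the lifts of a curve from $Y$ to $X$, and then read off the theorem.

\subsubsection{Counting rational curves}

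It is convenient to treat the three Schubert conditions symmetrically. For $\uu=(u_1,u_2,u_3)\in W^3$ and $\lambda\in Q^\vee$, put
$$N(\uu,\lambda)=N_{u_1,u_2}^{w_0u_3,\lambda},\qquad d(\uu,\lambda)=\dim X+\langle2\rho,\lambda\rangle-\sum_{i=1}^3\ell(u_i).$$
For degree reasons, $N(\uu,\lambda)=0$ if $d(\uu,\lambda)\neq0$. Fix distinct points $p_1,p_2,p_3\in\PP^1$. Given $g_1,g_2,g_3\in G$, consider the set of morphisms
$$M(\uu,\lambda)=\{f:\PP^1\to X\mid f_*[\PP^1]=\lambda,\ f(p_i)\in g_i\Omega_{u_i}\text{ for }i=1,2,3\}.$$

\begin{prop}[Kleiman \cite{Kl}, Fulton--Pandharipande \cite{FP}]\label{count}
For general $g_1,g_2,g_3$, the following hold for all pairs $(\uu,\lambda)$.
\begin{enumerate}
\item If $d(\uu,\lambda)<0$, then $M(\uu,\lambda)$ is empty.
\item If $d(\uu,\lambda)=0$, then $M(\uu,\lambda)$ is a finite set with $N(\uu,\lambda)$ elements.
\end{enumerate}
\end{prop}

Indeed, the morphisms of degree $\lambda$ form the open subset of $\overline{\mathcal{M}}_{0,3}(X,\lambda)$ where the domain is irreducible, and this space has pure dimension $\dim X+\langle2\rho,\lambda\rangle$ \cite[Theorem 2]{FP}. So (1) is Kleiman's transversality theorem. Statement (2), with the cells replaced by their closures, is \cite[Lemma 14]{FP}, and the smaller cells contribute nothing by (1). If $\lambda$ is not a non-negative combination of simple coroots, then there are no morphisms and the invariant is zero. Only finitely many other pairs have $d(\uu,\lambda)\leq0$, so one general triple $(g_1,g_2,g_3)$ serves for all pairs. We fix such a triple.

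\subsubsection{Lifting curves from $G/P_\alpha$}

Fix $\alpha\in\Delta$. Composition with $\pi$ maps $M(\uu,\lambda)$ to the set of morphisms
$$M_\alpha(\uu,\lambda)=\{h:\PP^1\to Y\mid h_*[\PP^1]=\pi_*\lambda,\ h(p_i)\in\pi(g_i\Omega_{u_i})\text{ for }i=1,2,3\}.$$
The fibers of this map are governed by the integer
$$e_\alpha(\uu,\lambda)=\langle\alpha,\lambda\rangle+1-\sum_{i=1}^3\sgn_\alpha(u_i).$$

\begin{prop}\label{lift}
Suppose $d(\uu,\lambda)=0$, and let $h\in M_\alpha(\uu,\lambda)$. Then the maps $f\in M(\uu,\lambda)$ with $\pi\circ f=h$ are in bijection with the one-dimensional subspaces of a complex vector space $V_h$, and $\dim V_h\geq e_\alpha(\uu,\lambda)+1$.
\end{prop}

\begin{proof}
Consider the rank two bundle $E=h^*\mathcal{U}\otimes\mathcal{O}(\langle\chi,\lambda\rangle)$ on $\PP^1$. Its degree is
$$\deg E=-\langle2\chi-\alpha,\lambda\rangle+2\langle\chi,\lambda\rangle=\langle\alpha,\lambda\rangle.$$
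The lifts $f:\PP^1\to X$ of $h$ correspond bijectively to the line subbundles of $E$, by $f\mapsto f^*L_\chi\otimes\mathcal{O}(\langle\chi,\lambda\rangle)$. Every lift has degree $\lambda-z\alpha^\vee$ for some integer $z$, and its subbundle then has degree $-\langle\chi,\lambda-z\alpha^\vee\rangle+\langle\chi,\lambda\rangle=z$.

Let $D=\{i\mid\sgn_\alpha(u_i)=1\}$. For $i\in D$, the fiber $\pi^{-1}(h(p_i))$ meets $g_i\Omega_{u_i}$ in exactly one point, by \eqref{cells}. This point is a line $l_i$ in the fiber of $E$ at $p_i$. Define
$$V_h=\{\xi\in H^0(\PP^1,E)\mid\xi(p_i)\in l_i\text{ for all }i\in D\}.$$
Each $i\in D$ imposes one linear condition, so the Riemann--Roch theorem gives
$$\dim V_h\geq\deg E+2-|D|=e_\alpha(\uu,\lambda)+1.$$

Let $\xi\in V_h$ be nonzero, with $z\geq0$ zeros counted with multiplicity. It is a section of a unique line subbundle of $E$, which has degree $z$. Let $f_\xi$ be the corresponding lift of $h$. By \eqref{cells},
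$$f_\xi\in M(\uu',\lambda-z\alpha^\vee)\quad\text{for some $\uu'$ with }u_i'\in\{u_i,u_is_\alpha\}.$$
Among the indices $i$ with $u_i'\neq u_i$, suppose that $a$ lie in $D$ and $b$ do not. The length drops by one at each of the former and rises by one at each of the latter. If $i\in D$ and $\xi(p_i)\neq0$, then $\xi(p_i)$ spans $l_i$, and so $u_i'=u_i$. Therefore $a\leq z$. Since $M(\uu',\lambda-z\alpha^\vee)$ is not empty, Proposition \ref{count}(1) gives
$$0\leq d(\uu',\lambda-z\alpha^\vee)=-2z+a-b\leq-z-b.$$
Hence $z=a=b=0$, that is, $f_\xi\in M(\uu,\lambda)$.

Conversely, let $f\in M(\uu,\lambda)$ be a lift of $h$. Its subbundle has degree zero, so it is trivial, and its fiber at $p_i$ is $l_i$ for $i\in D$. Its global sections therefore form a one-dimensional subspace of $V_h$. This construction is inverse to $\mathbb{C}\xi\mapsto f_\xi$.
\end{proof}

Call two pairs $(\uu,\lambda)$ and $(\uu',\lambda')$ \emph{$\alpha$-equivalent} if $u_i'\in\{u_i,u_is_\alpha\}$ for all $i$ and $\lambda'-\lambda\in\mathbb{Z}\alpha^\vee$. Such pairs define the same set $M_\alpha$.

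\begin{cor}\label{symmetric}
If $e_\alpha(\uu,\lambda)>0$, then $N(\uu,\lambda)=0$. If two $\alpha$-equivalent pairs both have $e_\alpha=0$, then they have the same invariant $N$.
\end{cor}

\begin{proof}
Suppose first that $d(\uu,\lambda)=0$. Then $M(\uu,\lambda)$ is finite, so Proposition \ref{lift} gives
$$e_\alpha(\uu,\lambda)+1\leq\dim V_h\leq1\quad\text{for every }h\in M_\alpha(\uu,\lambda).$$
If $e_\alpha(\uu,\lambda)>0$, it follows that $M_\alpha(\uu,\lambda)$ is empty, and hence so is $M(\uu,\lambda)$. As $N$ also vanishes when $d\neq0$, this proves the first statement. If $e_\alpha(\uu,\lambda)=0$, it follows that each $h$ has exactly one lift in $M(\uu,\lambda)$, so $N(\uu,\lambda)=|M_\alpha(\uu,\lambda)|$.

Now the difference
$$d(\uu,\lambda)-e_\alpha(\uu,\lambda)=\dim X-1+\langle2\rho-\alpha,\lambda\rangle-\sum_{i=1}^3\min\{\ell(u_i),\ell(u_is_\alpha)\}$$
is constant on $\alpha$-equivalence classes, because $\langle2\rho-\alpha,\alpha^\vee\rangle=0$. Thus two $\alpha$-equivalent pairs with $e_\alpha=0$ have the same $d$. If $d\neq0$, both invariants vanish. If $d=0$, both are the cardinality of the common set $M_\alpha$.
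\end{proof}

\subsubsection{Proof of Theorem \ref{mainthm}}

We have $N_{u,v}^{w,\lambda}=N((u,v,w_0w),\lambda)$, and by \eqref{dual},
\begin{equation}\label{excess}
e_\alpha((u,v,w_0w),\lambda)=\sgn_\alpha(w)+\langle\alpha,\lambda\rangle-\sgn_\alpha(u)-\sgn_\alpha(v).
\end{equation}
So part (1) is the first statement of Corollary \ref{symmetric}.

In part (2), the number \eqref{excess} is zero and $\sgn_\alpha(u)=\sgn_\alpha(v)=1$. Replace $(u,v,w,\lambda)$ by one of the other quadruples in the statement. The four terms on the right of \eqref{excess} become, in order,
$$\begin{array}{ll}
\sgn_\alpha(w)+(\langle\alpha,\lambda\rangle-2)-0-0&\text{for }(us_\alpha,vs_\alpha,w,\lambda-\alpha^\vee),\\[2pt]
1+0-1-0&\text{for }(u,vs_\alpha,ws_\alpha,\lambda-\alpha^\vee),\text{ if }\sgn_\alpha(w)=0,\\[2pt]
0+1-1-0&\text{for }(u,vs_\alpha,ws_\alpha,\lambda),\text{ if }\sgn_\alpha(w)=1.
\end{array}$$
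Each sum is zero, and all the pairs involved are $\alpha$-equivalent. Part (2) thus follows from the second statement of Corollary \ref{symmetric}. \qed

\subsection{Applications}\label{applications}

Now let $G=SL(n+1,\mathbb{C})$, with the simple roots $\alpha_1,\dots,\alpha_n$ numbered along the Dynkin diagram. A permutation $u$ has a descent at $j$ exactly when $\sgn_{\alpha_j}(u)=1$. The induction below is that of \cite{LL}, with a quicker choice of the simple root.

\begin{proof}[Proof of Theorem \ref{application}]
If $N_{u,v}^{w,\lambda}=0$, take $v'=1$ and any $w'\neq u$. Otherwise $\lambda=\sum_ja_j\alpha_j^\vee$ with all $a_j\geq0$. We argue by induction on $\sum_ja_j$, and may assume $\lambda\neq0$. Setting $a_0=a_{n+1}=0$, we have
$$\langle\alpha_j,\lambda\rangle=(a_j-a_{j-1})+(a_j-a_{j+1}).$$
Let $i$ and $k$ be the first and the last index at which $a_j$ is maximal. Then $\langle\alpha_i,\lambda\rangle$ and $\langle\alpha_k,\lambda\rangle$ are at least $1$, and they are at least $2$ if $i=k$. Since $u$ has at most one descent, some $\alpha\in\{\alpha_i,\alpha_k\}$ satisfies $\langle\alpha,\lambda\rangle\geq\sgn_\alpha(u)+1$. Theorem \ref{mainthm}(1) then forces
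$$\langle\alpha,\lambda\rangle=\sgn_\alpha(u)+1,\qquad\sgn_\alpha(v)=1,\qquad\sgn_\alpha(w)=0.$$
So \eqref{excess} vanishes both for $(u,v,w,\lambda)$ and for $(u,vs_\alpha,ws_\alpha,\lambda-\alpha^\vee)$. Corollary \ref{symmetric} gives $N_{u,v}^{w,\lambda}=N_{u,vs_\alpha}^{ws_\alpha,\lambda-\alpha^\vee}$, and the induction hypothesis applies.
\end{proof}

We close with an illustration of the bijection behind Corollary \ref{symmetric}.

\begin{example}
Take $n=2$ and $\alpha=\alpha_1$, so that $Y\cong\PP^2$, and write $s_j=s_{\alpha_j}$. Exactly one map $h:\PP^1\to\PP^2$ of degree one sends $p_1$ into a given general line and sends $p_2,p_3$ to two given general points. The corresponding $\alpha$-equivalence class contains four pairs with $e_\alpha=0$, and $h$ has exactly one lift for each. Hence
$$N_{s_2,\,s_1s_2}^{s_1,\,\alpha_2^\vee}=N_{s_2s_1,\,w_0}^{s_1,\,\alpha_1^\vee+\alpha_2^\vee}=N_{s_2s_1,\,s_1s_2}^{1,\,\alpha_1^\vee+\alpha_2^\vee}=N_{s_2,\,w_0}^{1,\,\alpha_1^\vee+\alpha_2^\vee}=1.$$
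For the first invariant, $E\cong\mathcal{O}\oplus\mathcal{O}(-1)$ has a one-dimensional space of sections and $D$ is empty. For the other three, $E\cong\mathcal{O}(1)\oplus\mathcal{O}$ has a three-dimensional space of sections, on which $D$ imposes two conditions.
\end{example}

\end{document}
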